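\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\FF{\mathbb F}
\newcommand\HH{\mathbb H}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\renewcommand\SS{\mathbb S}
\newcommand\ZZ{\mathbb Z}
\newcommand\HS{\mathcal H^\succ}
\newcommand\cHS{\mathcal H^\succeq}
\newcommand\bp{{\bm p}}
\newcommand\bq{{\bm q}}
\newcommand\br{{\bm r}}
\newcommand\bx{{\bm x}}
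\newcommand\be{{\bm e}}
\newcommand\bbf{{\bm f}}
\newcommand\bigboxplus{\mathop{\vcenter{\hbox{\Large$\boxplus$}}}}
\newcommand\Sd{(\mathrm S_d)}
\newcommand\Od{(\mathrm O_d)}
\newcommand\Cd{(\mathrm C_d)}
\newcommand\Fd{(\mathrm F_d)}
\DeclareMathOperator{\conv}{conv}

\title{Halfspace separation over ordered hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in each dimension, the ordered hyperfields over which finitely generated convex sets can be separated from points by open halfspaces, and likewise by closed halfspaces.
In particular, the genericity hypothesis in the separation theorem of Maxwell and Smith for $\FF\rtimes G$ can be removed exactly when $G$ has no least positive element or the dimension is at most two.
The proof reduces convexity over any ordered hyperfield to convexity over the quotient of an ordered field by a convex subgroup.
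It follows that the Radon, Helly, Carath\'eodory and Kakutani theorems hold over all ordered hyperfields.
\end{abstract}

\section{Introduction}

In a hyperfield, the sum of two elements is allowed to be a set.
Krasner used such structures to record the elements of a valued field up to a fixed relative error~\cite{Kr}, and they now give a common language for fields, signs and tropical numbers~\cite{Vi,BB}.
Over an ordered hyperfield one can form both convex combinations and linear inequalities.
A basic problem is to decide when these describe the same sets, as they do over $\RR$.

For the signed tropical hyperfield, Loho and V\'egh~\cite{LV} proved that a finitely generated convex set is an intersection of open halfspaces, and also of finitely many closed halfspaces.
Loho and Skomra~\cite{LS} added further separation theorems, including separation by hemispaces.
Maxwell and Smith~\cite{MS} then developed convexity over general ordered hyperfields.
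They proved the Radon, Helly, Carath\'eodory and Kakutani theorems for quotients of ordered fields.
They also found that open halfspace separation fails over the sign hyperfield $\SS$, and began to classify the hyperfields for which it holds.

Their result~\cite[Theorem 7.1]{MS} concerns the stringent hyperfields $\SS\rtimes G$ and $\FF\rtimes G$, where $\FF$ is an ordered field and $G$ is an ordered abelian group.
It gives open separation over $\SS\rtimes G$ when the ordering is dense, and over $\FF\rtimes G$ when the points involved are sufficiently generic.
They leave open whether genericity is needed~\cite[Question 7.4]{MS}, whether density is needed beyond the case of $\SS$~\cite[Example 7.2]{MS}, and when closed halfspaces suffice~\cite[Section 8.2]{MS}.
We answer these questions by carrying out the classification for all ordered hyperfields.

\subsection{Our results}
A \emph{polytope} is the convex hull of a non-empty finite set.
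For an affine polynomial $\phi$, we write $\HS(\phi)$ and $\cHS(\phi)$ for its open and closed halfspace.
We consider four properties of an ordered hyperfield $\HH$.
\begin{itemize}[leftmargin=3.5em]
\item[$\Od$] For every polytope $C\subseteq\HH^d$ and $\bq\notin C$, some open halfspace contains $C$ but not $\bq$.
\item[$\Cd$] For every polytope $C\subseteq\HH^d$ and $\bq\notin C$, some closed halfspace contains $C$ but not $\bq$.
\item[$\Sd$] For all disjoint polytopes $C,C'\subseteq\HH^d$, there is a $\phi$ with $C\subseteq\HS(\phi)$ and $C'\subseteq\HS(-\phi)$.
\item[$\Fd$] Every polytope in $\HH^d$ is an intersection of finitely many closed halfspaces.
\end{itemize}
All four are governed by the partition of the positive elements into those that are negligible next to $1$ and those that are not:
\begin{equation}\label{eq:IJ}
I=\{x\in\HH^+\mid 1\boxplus x\boxplus-1\nsubseteq\HH^+\}\, ,\qquad J=\HH^+\setminus I\, .
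\end{equation}
We write $I^n$ for the set of products of $n$ elements of $I$, and similarly $J^n$.

\begin{theorem*}[\ref{thm:main}]
Let $\HH$ be an ordered hyperfield and $d\ge2$.
\begin{enumerate}
\item If $1\notin I$, then each of $\Od$, $\Cd$, $\Sd$ holds if and only if $\HH^+=I^n\cup J^n$ for all $n\le (d+1)/2$.
Property $\Fd$ holds if and only if $I=\emptyset$.
\item If $1\in I$, then each of $\Od$, $\Sd$ holds if and only if $J=J^2\neq\emptyset$.
Properties $\Cd$ and $\Fd$ always hold.
\end{enumerate}
\end{theorem*}

For $\FF\rtimes G$, this gives separation with no genericity hypothesis whenever $G$ has no least positive element.
For every other $G$, separation holds in the plane and fails in dimension three (Corollary~\ref{cor:stringent}).
There are also non-stringent hyperfields with separation in all dimensions, and hyperfields for which it first fails in any prescribed odd dimension $d\ge3$ (Example~\ref{ex:threshold}).

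The proof rests on two structure theorems.
We call an ordered hyperfield \emph{semistringent} if every sum of positive elements is a singleton.

\begin{theorem*}[\ref{thm:reduction} \& \ref{thm:transfer}]
Every ordered hyperfield $\HH$ has a semistringent quotient $\overline\HH$ such that the convex sets and halfspaces over $\HH$ are exactly the preimages of those over $\overline\HH$.
Every semistringent hyperfield is elementarily equivalent to $\FF/U$ for some ordered field $\FF$ and convex subgroup $U\subseteq\FF^+$.
\end{theorem*}

These are proved in Sections~\ref{sec:semi} and~\ref{sec:lift}.
They also remove the quotient hypothesis from the Radon, Helly, Carath\'eodory and Kakutani theorems of~\cite{MS} (Theorem~\ref{thm:classical}).
That hypothesis is a real restriction, since there are many ordered hyperfields that are not quotients of fields~\cite{KKS}.

The second structure theorem is related to a question of Linzi and Touchard, who ask whether every valued hyperfield in Krasner's sense is the quotient of a valued field.
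This is known for value group $\ZZ$ and in some other cases, but is open in general; see~\cite{Li}.
We need only elementary equivalence, which we obtain by adapting the key polynomials of MacLane~\cite{Mac} and Vaqui\'e~\cite{Va}.

In Section~\ref{sec:sep} we prove a Farkas lemma and construct matching counterexamples.
Where~\cite{LV,MS} eliminate variables over the hyperfield, we treat a matrix over $\FF/U$ as an interval matrix over $\FF$, in the spirit of Rohn and Kreslov\'a~\cite{RK}.
We solve the resulting system over an ordered field of rational functions, a device used by Jeroslow~\cite{Je}, and round the solution back to $\FF$.
The rounding step produces the exact bound $(d+1)/2$.

\section{Background on hyperfields}

We follow the conventions of~\cite{MS}, but write products by juxtaposition.
A \emph{hyperfield} is a set $\HH$ with a commutative, associative, multivalued addition $\boxplus$ with identity $0$, and a multiplication that distributes over $\boxplus$ and makes $\HH\setminus\{0\}$ an abelian group.
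Each $a$ has a unique $-a$ with $0\in a\boxplus-a$, and addition is \emph{reversible}: $c\in a\boxplus b$ if and only if $a\in c\boxplus-b$.
In particular,
\begin{equation}\label{eq:spread}
z,z'\in a\boxplus b\quad\Longrightarrow\quad z'\in z\boxplus(b\boxplus-b)\, .
\end{equation}
An \emph{ordering} is a subset $\HH^+$, closed under $\boxplus$ and products, with $\HH=\HH^+\sqcup\{0\}\sqcup-\HH^+$.
We put $P=\HH^+\cup\{0\}$.
A \emph{homomorphism} is a multiplicative map $f$ preserving $0$ and $1$ with $f(a\boxplus b)\subseteq f(a)\boxplus f(b)$.

If $U$ is a subgroup of $\HH^+$, the cosets $\bar a=aU$ form an ordered hyperfield $\HH/U$, in which $\bar c\in\bar a\boxplus\bar b$ means that $c\in au\boxplus bv$ for some $u,v\in U$~\cite{Mar}.
For an ordered field $\FF$, we denote the quotient map by $\tau\colon\FF\to\FF/U$.

\begin{example}
Let $\FF[[t^G]]$ be the field of Hahn series, where the leading term is the one with the largest exponent.
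Its quotient by the series with leading term $1$ is $\FF\rtimes G$.
Its quotient by the series whose leading term is a positive constant is $\SS\rtimes G$; see~\cite{BS}.
\end{example}

Operations on $\HH^d$ are taken coordinatewise.
A set $C\subseteq\HH^d$ is \emph{convex} if $a\bp\boxplus b\bq\subseteq C$ whenever $\bp,\bq\in C$, $a,b\in\HH^+$ and $1\in a\boxplus b$.
For $\phi=c_0\boxplus c_1X_1\boxplus\dots\boxplus c_dX_d$ we set
\[
\HS(\phi)=\{\bp\mid\phi(\bp)\subseteq\HH^+\}\, ,\qquad
\cHS(\phi)=\{\bp\mid\phi(\bp)\cap P\ne\emptyset\}=\HH^d\setminus\HS(-\phi)\, .
\]
We use the following facts freely.
The hull $\conv(T)$ is the union of the sums $\bigboxplus_k\lambda_k\bp_k$ with $\bp_k\in T$, repetitions allowed, $\lambda_k\in\HH^+$ and $1\in\bigboxplus_k\lambda_k$~\cite[Lemma 4.4]{MS}.
Preimages of convex sets under order preserving homomorphisms are convex~\cite[Lemma 4.12]{MS}.
Open halfspaces are convex~\cite[Corollary 5.4]{MS}.

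We also use linear programming duality over an arbitrary ordered field.
This includes the Minkowski--Weyl theorem, strict separation of disjoint polytopes, and Ville's alternative: for any matrix $M$, either $M\lambda\le0$ for some non-zero $\lambda\ge0$, or $\beta^\top M>0$ in every entry for some $\beta\ge0$.

\section{Semistringent hyperfields}\label{sec:semi}

In this section we show that only semistringent hyperfields matter for convexity.
We begin with their arithmetic.

\subsection{Sums and order}

\begin{definition}
An ordered hyperfield is \emph{semistringent} if $a\boxplus b$ is a singleton for all $a,b\in\HH^+$.
For $a,b\in P$ we then write $a+b$ for its element, and we write $a\le b$ if $b=a+c$ for some $c\in P$.
\end{definition}

Thus $P$ is a semifield, and by reversibility it determines $\HH$.
For a finite sum $S=\bigboxplus_i a_i$, let $S^+\in P$ be the sum of the positive terms and $S^-\in P$ the sum of the negatives of the negative terms.
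We call these the \emph{parts} of $S$; note that $S=S^+\boxplus-S^-$.
A single element $a$ has parts $a^\pm$, and we put $|a|=a^++a^-$.

\begin{lemma}\label{lem:order}
Let $\HH$ be semistringent.
\begin{enumerate}[label=(\roman*)]
\item The relation $\le$ is a total order on $P$, compatible with sums and products.
\item A sum $S$ contains $0$ if and only if $S^+=S^-$, meets $P$ if and only if $S^+\ge S^-$, and lies in $\HH^+$ if and only if $S^+>S^-$.
\item $\conv(\bp_1,\dots,\bp_N)$ is the union of the sets $\bigboxplus_j\lambda_j\bp_j$ over all $\lambda\in P^N$ with $\sum_j\lambda_j=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Reflexivity, transitivity and compatibility are clear.
Any $c\in a\boxplus-b$ gives $a=b+c$ or $b=a+|c|$, so $\le$ is total.
Antisymmetry is a known property of semifields (see~\cite{HW}), which we recall.
After scaling, we must show that $u=1+x$ and $1=u+y$ with $x,y\in\HH^+$ imply $u=1$.
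Put $z=x+y$, so that $1+z=1$ and $u+z=u$.
We have
\[
z+xy=x+y(1+x)=x+yu=x(u+y)+yu=zu+xy\, .
\]
Adding $x^2+xy+y^2$ gives $z(1+z)=z(u+z)$, and so $u=1$.

(ii) An element $c\in P$ lies in $S$ if and only if $S^+=S^-+c$.
This gives the first two claims, and the third is the second applied to $-S$.

(iii) Repeated points can be merged, since $\lambda\bp\boxplus\lambda'\bp=\{(\lambda+\lambda')\bp\}$.
\end{proof}

By part (ii), the set defined in~\eqref{eq:IJ} is now $I=\{x\in\HH^+\mid1+x=1\}$.

\begin{lemma}\label{lem:I}
Let $\HH$ be semistringent.
Then $I$ is closed under sums and downward closed in $\HH^+$, and $1\boxplus-1=-I\cup\{0\}\cup I$.
Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $1\in I$, then $I=\{x\in\HH^+\mid x\le1\}$ and $\HH\cong\SS\rtimes G$, where $G$ is the ordered group $\HH^+$.
\item If $1\notin I$, then $I$ has no largest element, and $1\boxplus x=\{1\}$ for all $x\in1\boxplus-1$.
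\item If $I=\emptyset$, then $\HH$ is an ordered field.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claims follow from the description of $I$ and reversibility.
If $1+1=1$ and $a\le b$, then $b\le a+b\le b+b=b$.
So addition on $P$ is the maximum, which gives (i).

Suppose $1\notin I$ and let $\epsilon\in I$.
Then $2=1+1>1$, so $\epsilon<2\epsilon\in I$, and $2\epsilon<1$.
Any $c\in1\boxplus-\epsilon$ is positive and satisfies $c+\epsilon=1$.
Hence $c>\epsilon$, so $1\le2c$ and $\epsilon/c\le2\epsilon$.
Thus $\epsilon/c\in I$ and $c=c+\epsilon=1$, proving (ii).
Finally, (iii) follows from~\eqref{eq:spread}.
\end{proof}

\begin{example}\label{ex:convexU}
Let $U\subseteq\FF^+$ be a convex subgroup, that is, a subgroup which is an interval.
For $a,b\in\FF^+$ and $u,v\in U$, the ratio $(au+bv)/(a+b)$ lies between $u$ and $v$.
Hence $\FF/U$ is semistringent, and $\tau$ is additive and monotone on non-negative elements.
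For $a,b\ge0$ we have $\tau(a)<\tau(b)$ if and only if $ua<b$ for all $u\in U$.
The hyperfields $\FF\rtimes G$ and $\SS\rtimes G$ are of this form.
\end{example}

\subsection{Reduction to the semistringent case}

Let $\HH$ be any ordered hyperfield.
A \emph{positive sum} is a set $\bigboxplus_k\lambda_k$ with all $\lambda_k\in\HH^+$.
Let $W$ be the union of the positive sums that contain $1$.
If $1,u\in\bigboxplus_k\lambda_k$ and $1,v\in\bigboxplus_l\mu_l$, then $1,uv\in\bigboxplus_{k,l}\lambda_k\mu_l$.
By scaling, the ratio of two elements of one positive sum lies in $W$.
Hence $W$ is a subgroup of $\HH^+$.
We put $\overline\HH=\HH/W$, with quotient map $\pi$.

\begin{theorem}\label{thm:reduction}
The ordered hyperfield $\overline\HH$ is semistringent, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\conv(T)=\pi^{-1}(\conv(\pi(T)))$ for every $T\subseteq\HH^d$.
\item A sum $\bigboxplus_i a_i$ lies in $\HH^+$ if and only if $\bigboxplus_i\pi(a_i)$ lies in $\overline\HH{}^+$.
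\end{enumerate}
Consequently the convex sets, polytopes, open halfspaces and closed halfspaces over $\HH$, as well as the sets $I^n$ and $J^n$, are exactly the preimages of their counterparts over $\overline\HH$.
\end{theorem}
\begin{proof}
Let $a,b\in\HH^+$ and $u,v\in W$, and choose positive sums $S\ni1,u$ and $S'\ni1,v$.
The positive sum $aS\boxplus bS'$ contains both $a\boxplus b$ and $au\boxplus bv$.
All their elements therefore have the same image, and $\overline\HH$ is semistringent.

(i) Let $C$ be convex, $\bp\in C$ and $1,u\in\bigboxplus_k\lambda_k$.
Then $\bigboxplus_k\lambda_k\bp\subseteq C$, and this set contains the point obtained by multiplying any one coordinate of $\bp$ by $u$.
Hence $C=\pi^{-1}(\pi(C))$.
Next let $\pi(\br)\in\bar a\,\pi(\bp)\boxplus\bar b\,\pi(\bq)$, where $\bp,\bq\in C$ and $\bar a,\bar b$ are positive with sum $1$.
Choose representatives with $1\in a\boxplus b$.
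Working in each coordinate, we find $\bp',\bq'$ with the same images as $\bp,\bq$ and with $\br\in a\bp'\boxplus b\bq'\subseteq C$.
So $\pi(C)$ is convex.
Taking $C=\conv(T)$ gives the inclusion $\supseteq$, and the other inclusion holds because preimages of convex sets are convex.

(ii) Call the two sums $S$ and $\bar S$.
Since $\pi(S)\subseteq\bar S$, one direction is clear.
Suppose $S\subseteq\HH^+$.
Then $\bar S^+\ge\bar S^-$, and we must exclude equality.
Choose $s^+$ in the sum of the positive terms of $S$ and $-s^-$ in the sum of the negative terms, so that $\pi(s^\pm)=\bar S^\pm$ and $s^+\boxplus-s^-\subseteq\HH^+$.
Equality would give $s^-=us^+\ne0$ with $u\in W$, and hence $1\boxplus-u\subseteq\HH^+$.
Take a positive sum $\bigboxplus_k\lambda_k\ni1,u$.
Then
\[
\HH^+\supseteq\bigboxplus_k\lambda_k(1\boxplus-u)=\Big(\bigboxplus_k\lambda_k\Big)\boxplus-u\Big(\bigboxplus_k\lambda_k\Big)\supseteq u\boxplus-u\ni0\, ,
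\]
a contradiction.
\end{proof}

\section{Lifting to ordered fields}\label{sec:lift}

We regard an ordered hyperfield as a first-order structure, with symbols for $0$, $1$, negation, multiplication, $\HH^+$ and the relation $c\in a\boxplus b$.
By Lemma~\ref{lem:order}(iii), membership in $\conv(\bp_1,\dots,\bp_N)$ is first-order over semistringent hyperfields for fixed $N$ and $d$.
The following theorem therefore lets us prove statements about polytopes by lifting to a field.

\begin{theorem}\label{thm:transfer}
Every semistringent hyperfield is elementarily equivalent to $\FF/U$ for some ordered field $\FF$ and convex subgroup $U\subseteq\FF^+$.
\end{theorem}

If $1\in I$, this follows from Lemma~\ref{lem:I}(i).
In the next two subsections, $\HH$ is semistringent and $1\notin I$.

\subsection{Sums as balls}

Let $\Gamma$ be the quotient of $\HH^+$ by the convex subgroup of those $x$ with $1/n\le x\le n$ for some integer $n$.
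This is an ordered group, written multiplicatively, to which we adjoin a least element $0$.
Let $\|a\|\in\Gamma\cup\{0\}$ be the class of $|a|$; we call it the \emph{norm} of $a$.
For $\gamma=\|a\|$, put $N_\gamma=a\boxplus-a$ and call $x\boxplus N_\gamma$ the \emph{$\gamma$-ball} around $x$.
Let $M_\gamma$ be the set of $\gamma$-balls around elements of norm at most $\gamma$.
For discretely valued hyperfields, such groups of balls appear in~\cite{To}.

\begin{lemma}\label{lem:balls}
The set $N_\gamma$ depends only on $\gamma$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $c\in a\boxplus b$, then $\|c\|\le\max(\|a\|,\|b\|)$, with equality when $\|a\|\ne\|b\|$.
\item The $\gamma$-balls partition $\HH$, and $\boxplus$ makes $M_\gamma$ an abelian group.
Enlarging balls gives additive maps $M_\gamma\to M_\delta$ for $\gamma\le\delta$, and multiplication gives bi-additive maps $M_\gamma\times M_\delta\to M_{\gamma\delta}$.
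\item The $\gamma$-ball around $x$ is $\{x\}$ if $\|x\|=\gamma$, and consists of elements of norm less than $\gamma$ if $\|x\|<\gamma$.
If $\max(\|a\|,\|b\|)=\gamma$, then $a\boxplus b$ is a $\gamma$-ball.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c\in a\boxplus b$, the two parts of $a\boxplus b\boxplus-c$ are equal, so $|c|\le|a|+|b|$.
This gives the inequality in (i), and reversibility gives the case of equality.

Put $N=1\boxplus-1$.
By Lemma~\ref{lem:I} we have $N\boxplus N=N=-N$, and $xN\subseteq N$ whenever $\|x\|\le1$.
So $N_\gamma=aN$ is well defined and increases with $\gamma$, and $xN_\gamma\subseteq N_{\gamma\delta}$ when $\|x\|\le\delta$.
Together with reversibility, this shows that the balls partition $\HH$ and respect products.
If $\|a\|,\|b\|\le\gamma$, then $a\boxplus b\boxplus N_\gamma$ is a single ball by~\eqref{eq:spread}.
This proves (ii).

The first claim of (iii) is Lemma~\ref{lem:I}(ii).
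The second holds because $1/n\notin I$ for all $n$, so that elements of $N$ have norm less than $1$.
For the last, if $\|a\|=\gamma$ then $a\boxplus b=a\boxplus N_\gamma\boxplus b$.
\end{proof}

An equation said to hold \emph{in $M_\gamma$} is an equation between the $\gamma$-balls around the elements involved.

\subsection{Extending homomorphisms}

We will assume that $\HH$ is $\aleph_1$-saturated.
We use this only to know that a countable decreasing chain of non-empty definable sets has a common element.

\begin{proposition}\label{prop:extend}
Let $\HH$ be $\aleph_1$-saturated, let $f\colon\FF\to\HH$ be a homomorphism from a countable field, and let $h\in\HH$.
Then $f$ extends to a homomorphism from a countable extension field of $\FF$ whose image contains $h$.
\end{proposition}
\begin{proof}
An \emph{approximation} is a pair of maps $\mu\colon\FF[X]\to\Gamma\cup\{0\}$ and $g\colon\FF[X]\to\HH$, extending $\|f\|$ and $f$, such that $\|g(p)\|\le\mu(p)$ and
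\begin{align*}
\mu(pq)&=\mu(p)\mu(q)\, , & g(pq)&=g(p)g(q)\quad\text{in }M_{\mu(pq)}\, ,\\
\mu(p+q)&\le\max(\mu(p),\mu(q))\, , & g(p+q)&=g(p)+g(q)\quad\text{in }M_{\max(\mu(p),\mu(q))}
\end{align*}
for all $p,q$.
We call $p$ \emph{exact} if $\|g(p)\|=\mu(p)$.
By Lemma~\ref{lem:balls}(iii), exact polynomials $p,q$ have an exact product and satisfy
\begin{equation}\label{eq:exact}
g(pq)=g(p)g(q)\, ,\qquad g(p+q)\in g(p)\boxplus g(q)\, .
\end{equation}
We say that $(\mu',g')$ \emph{refines} $(\mu,g)$ if, for all $p$, we have $\mu'(p)\le\mu(p)$ and $g'(p)$ lies in the $\mu(p)$-ball around $g(p)$.
Refinement is transitive, and an exact polynomial stays exact and keeps its value.

\smallskip\noindent\emph{Step 1: division.}
Suppose that $p=s\psi+r$, where $r$ is exact and $\psi$ is not.
We claim that
\begin{equation}\label{eq:division}
\mu(r)\le\mu(p)\, ,\qquad\mu(s\psi)\le\mu(p)\, .
\end{equation}
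Otherwise $\mu(r)=\mu(s\psi)=\gamma>\mu(p)$.
Then $g(r)=g(p)-g(s)g(\psi)$ in $M_\gamma$, and both terms on the right have norm less than $\gamma$.
This contradicts $\|g(r)\|=\gamma$.

\smallskip\noindent\emph{Step 2: building approximations.}
Let $\psi$ be monic of degree $m\ge1$ and let $y\in\HH$.
Let $g_0$ extend $f$ to the polynomials of degree less than $m$, with $g_0(a+b)\in g_0(a)\boxplus g_0(b)$.
Assume that, whenever $a,b$ are non-zero of degree less than $m$ and $ab=s\psi+r$ with $\deg r<m$,
\begin{equation}\label{eq:key}
\|g_0(s)y\|<\|g_0(a)g_0(b)\|\, ,\qquad g_0(a)g_0(b)\in g_0(s)y\boxplus g_0(r)\, .
\end{equation}
In particular $\|g_0(r)\|=\|g_0(a)g_0(b)\|$.
For $p=\sum_i a_i\psi^i$ with $\deg a_i<m$, put $\mu(p)=\max_i\|g_0(a_i)y^i\|$ and choose any $g(p)\in\bigboxplus_i g_0(a_i)y^i$.
We claim that $(\mu,g)$ is an approximation.

The conditions on sums are immediate.
For products, let $q=\sum_jb_j\psi^j$ and $\gamma=\mu(p)\mu(q)$, and divide $a_ib_j=s_{ij}\psi+r_{ij}$.
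Then $pq=\sum_kc_k\psi^k$, where
\[
c_k=\sum_{i+j=k}r_{ij}+\sum_{i+j=k-1}s_{ij}\, .
\]
By~\eqref{eq:key}, all the terms $g_0(r_{ij})y^{i+j}$ and $g_0(s_{ij})y^{i+j+1}$ have norm at most $\gamma$.
So $\mu(pq)\le\gamma$, and we may assume $\gamma\ne0$.
The terms of the second kind then have norm less than $\gamma$.
Let $i_0$ and $j_0$ be the least indices attaining $\mu(p)$ and $\mu(q)$.
Exactly one term contributing to $c_{i_0+j_0}$ has norm $\gamma$, namely the one from $r_{i_0j_0}$.
Hence $\mu(pq)=\gamma$.
Finally, in $M_\gamma$ we have
\[
g(pq)=\sum_{i,j}\big(g_0(r_{ij})y^{i+j}+g_0(s_{ij})y^{i+j+1}\big)=\sum_{i,j}g_0(a_i)g_0(b_j)y^{i+j}=g(p)g(q)\, .
\]
This proves the claim.
Note that $\psi$ is exact with value $y$.
If $y=0$ then every polynomial is exact, and if $y\ne0$ then $\mu$ vanishes only at $0$.

\smallskip\noindent\emph{Step 3: iteration.}
Start with $\psi=X$, $y=h$ and $g_0=f$.
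Suppose that $\kappa\ge1$ is a countable ordinal and that we have approximations $(\mu_\nu,g_\nu)_{\nu<\kappa}$ built by Step 2, each refining the earlier ones.
Call a polynomial \emph{settled} if it is exact for some $\nu$.
Suppose some polynomial is not settled, and choose such a $\psi$ of least degree $m$.
We may take $\psi$ monic, and $m\ge1$.
Each $\mu_\nu$ vanishes only at $0$.

The $\mu_\nu(\psi)$-balls around $g_\nu(\psi)$ form a countable decreasing chain of definable sets.
Let $y$ lie in all of them.
Then $\|y\|<\mu_\nu(\psi)$ for all $\nu$.
For $\deg a<m$, let $g_0(a)$ be the eventual value of $g_\nu(a)$.
By~\eqref{eq:exact}, we have $g_0(a+b)\in g_0(a)\boxplus g_0(b)$.

To check~\eqref{eq:key}, choose $\nu$ for which $a,b,s,r$ are exact, and put $\gamma=\mu_\nu(ab)=\|g_0(a)g_0(b)\|\ne0$.
By~\eqref{eq:division}, we have $\|g_0(r)\|\le\gamma$ and $\|g_0(s)y\|<\gamma$.
Moreover $g_0(a)g_0(b)=g_0(s)y+g_0(r)$ in $M_\gamma$.
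So $\|g_0(r)\|=\gamma$, and~\eqref{eq:key} follows from Lemma~\ref{lem:balls}(iii).
Step 2 now gives an approximation $(\mu_\kappa,g_\kappa)$ for which $\psi$ is exact.

It refines the earlier ones.
Indeed, let $p=\sum_ia_i\psi^i$ and take any $\nu$ for which all $a_i$ are exact.
Repeated use of~\eqref{eq:division} gives $\mu_\nu(a_i\psi^i)\le\mu_\nu(p)$ for all $i$.
Hence $\mu_\kappa(p)\le\mu_\nu(p)$, and $g_\nu(p)=\sum_ig_0(a_i)y^i=g_\kappa(p)$ in $M_{\mu_\nu(p)}$.
The same follows for smaller $\nu$ by transitivity.

Each stage settles a new polynomial and $\FF[X]$ is countable, so at some countable stage all polynomials are settled.
The eventual values define a map $g\colon\FF[X]\to\HH$ that extends $f$, sends $X$ to $h$ and satisfies~\eqref{eq:exact} for all $p,q$.
Then $\mathfrak p=g^{-1}(0)$ is a prime ideal, $g$ factors through $\FF[X]/\mathfrak p$, and $p/q\mapsto g(p)g(q)^{-1}$ is a homomorphism on the field of fractions.
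\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We may assume $1\notin I$.
Passing to an elementary extension, we may also assume that $\HH$ is $\aleph_1$-saturated.
The semifield homomorphism $\QQ_{\ge0}\to P$ extends, by reversibility, to a homomorphism $f$ on $\FF_0=\QQ$.
Given $f$ on a countable field $\FF_k$, the L\"owenheim--Skolem theorem gives a countable elementary substructure $E_k\supseteq f(\FF_k)$ of $\HH$.
Countably many applications of Proposition~\ref{prop:extend} extend $f$ to a countable field $\FF_{k+1}$ with $f(\FF_{k+1})\supseteq E_k$.
For $\FF=\bigcup_k\FF_k$, the image $f(\FF)=\bigcup_kE_k$ is an elementary substructure of $\HH$.

The set $\FF^+=f^{-1}(\HH^+)$ is an ordering of $\FF$, and $f$ is additive and monotone on it.
So $U=f^{-1}(1)$ is a convex subgroup, and $f$ induces a multiplicative bijection $\FF/U\to f(\FF)$ preserving signs.
Let $s^\pm$ be the parts of $a+b-c$ in $\FF$.
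By Lemma~\ref{lem:order}(ii), the conditions $f(c)\in f(a)\boxplus f(b)$ and $\tau(c)\in\tau(a)\boxplus\tau(b)$ are both equivalent to $s^+U=s^-U$.
So the bijection is an isomorphism.
\end{proof}

\subsection{Radon, Helly, Carath\'eodory and Kakutani theorems}

\begin{theorem}\label{thm:classical}
Let $\HH$ be any ordered hyperfield.
\begin{enumerate}[label=(\roman*)]
\item Any $d+2$ points of $\HH^d$ can be split into two parts whose convex hulls meet.
\item If every $d+1$ or fewer members of a finite family of convex sets in $\HH^d$ meet, then all of them meet.
\item If $T\subseteq\HH^d$ and $\bq\in\conv(T)$, then $\bq\in\conv(T')$ for some $T'\subseteq T$ with $|T'|\le d+1$.
\item If $A,B\subseteq\HH^d$ are disjoint and convex, there is a convex set with convex complement that contains $A$ and misses $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:reduction} we may assume that $\HH$ is semistringent.
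In (iii) we may take $T$ finite.
For fixed $d$ and $|T|$, statements (i) and (iii) are first-order.
So is the Pasch property: if $\bp_i\in\conv(\br,\bq_i)$ for $i=1,2$, then $\conv(\bq_1,\bp_2)$ meets $\conv(\bq_2,\bp_1)$.
All three hold over $\FF/U$ by~\cite[Theorems 4.20, 4.22 and Proposition 6.5]{MS}, and hence over $\HH$ by Theorem~\ref{thm:transfer}.
In any convexity space, (i) implies (ii) by Levi's theorem~\cite[II.1.9]{vdV}.
As in~\cite{LS,MS}, the Pasch property implies (iv) by~\cite[Theorem 5]{Ch}, which applies to every convexity defined by hulls of pairs of points.
\end{proof}

\section{Halfspace separation}\label{sec:sep}

We now prove the classification.

\begin{theorem}\label{thm:main}
Let $\HH$ be an ordered hyperfield and $d\ge2$.
\begin{enumerate}
\item If $1\notin I$, then each of $\Od$, $\Cd$, $\Sd$ holds if and only if $\HH^+=I^n\cup J^n$ for all $n\le (d+1)/2$.
Property $\Fd$ holds if and only if $I=\emptyset$.
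\item If $1\in I$, then each of $\Od$, $\Sd$ holds if and only if $J=J^2\neq\emptyset$.
Properties $\Cd$ and $\Fd$ always hold.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:reduction}, every condition in this statement holds for $\HH$ if and only if it holds for $\overline\HH$.
We therefore assume throughout this section that $\HH$ is semistringent.

\subsection{Farkas lemma}

\begin{theorem}\label{thm:farkas}
Let $D\ge1$ and assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $1\notin I$ and $\HH^+=I^n\cup J^n$ for all $1\le n\le D/2$;
\item $1\in I$ and $J=J^2\ne\emptyset$.
\end{enumerate}
Then for every matrix $(a_{ij})\in\HH^{D\times N}$, exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item There is a non-zero $\lambda\in P^N$ with $0\in\bigboxplus_ja_{ij}\lambda_j$ for all $i$.
\item There is an $\alpha\in\HH^D$ with $\bigboxplus_i\alpha_ia_{ij}\subseteq\HH^+$ for all $j$.
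\end{enumerate}
\end{theorem}
\begin{proof}
If both held, then $\bigboxplus_{i,j}\alpha_ia_{ij}\lambda_j$ would contain $0$ and lie in $\HH^+$.
It remains to show that one of them holds.
If $I=\emptyset$, then $\HH$ is a field and this is Gordan's theorem, so assume $I\neq\emptyset$.
For fixed $D$ and $N$, the hypotheses and the conclusion are first-order.
By Theorem~\ref{thm:transfer} we may assume $\HH=\FF/U$ with $U$ convex.

From now on $A=(a_{ij})$ denotes a lift of the matrix to $\FF$, and $I,J$ denote the preimages of these sets in $\FF^+$.
Thus $I=\{x\in\FF^+\mid1+x\in U\}$, and $1+x>U$ for $x\in J$.
Both $I$ and $J$ are non-empty and closed under doubling and halving.
We have $\FF^+=I^n\cup J^n$ for $n\le D/2$ in case (a).
In case (b) this holds for all $n$, since $I^n=I$ and $J^n=J$.

\smallskip\noindent\emph{Step 1: an ordered field.}
A non-zero polynomial has finitely many roots in the real closure of $\FF$, and $I$ has no largest element.
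So each $p\in\FF[Y]$ has constant sign at all sufficiently large $y\in I$.
These signs define an ordering of $\FF(Y)$.

Suppose that $cY^k\le c'Y^l$ with $c,c'\in\FF^+$ and $k\ne l$.
The inequality survives the substitution $Y\mapsto2^eY$ for every $e\in\ZZ$, so $c'Y^l$ exceeds every integer multiple of $cY^k$.
Hence each non-zero $p\in\FF[Y]$ has a \emph{dominant term}, which exceeds all integer multiples of the other terms in absolute value.
The ratio of $p$ to this term lies in $[\frac12,\frac32]$.
If two positive polynomials are within an integer factor of each other, their dominant terms have the same exponent.

\smallskip\noindent\emph{Step 2: the alternative over $\FF(Y)$.}
Write $A=A^+-A^-$ entrywise, put $\rho=1+Y$, and apply Ville's alternative to
\[
\begin{pmatrix}A^+-\rho A^-\\A^--\rho A^+\end{pmatrix} .
\]
After clearing denominators, the vector it gives has polynomial entries.
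In the first case, some non-zero $\lambda\ge0$ satisfies $A^+\lambda\le\rho A^-\lambda$ and $A^-\lambda\le\rho A^+\lambda$.
Substitute a large $y\in I$ for $Y$.
Then $\rho\in U$, so $\tau(A^+\lambda)=\tau(A^-\lambda)$, and (i) holds.

In the second case, there are $\beta,\beta'\ge0$ with
\[
\beta^\top A^++\beta'^\top A^->\rho\,(\beta^\top A^-+\beta'^\top A^+)\, .
\]
As $\rho\ge1$, this remains true after subtracting $\min(\beta_i,\beta_i')$ from both $\beta_i$ and $\beta'_i$.
Put $\alpha=\beta-\beta'\in\FF[Y]^D$, and let $s_j^\pm$ be the parts of the sum $w_j=\sum_i\alpha_ia_{ij}$.
The inequality now reads $s_j^+>\rho s_j^-$, that is,
\begin{equation}\label{eq:margin}
w_j>Ys_j^-\ge0\qquad\text{for all }j\, .
\end{equation}

\smallskip\noindent\emph{Step 3: rounding.}
Let $m\ge1$ bound the degrees of the $\alpha_i$.
We look for $z_0,\dots,z_m\in\FF^+$ and $Z\in J$ satisfying the following inequalities.
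\begin{itemize}
\item For each non-zero $p=\sum_kc_kY^k$ among the $\alpha_i$, $w_j$ and $s_j^-$, with dominant term $c_eY^e$, we require
$2m|c_k|z_k\le|c_e|z_e$ for all $k\ne e$ with $c_k\ne0$.
\item For each $j$ with $s_j^-\ne0$, let $bY^k$ and $cY^l$ be the dominant terms of $s_j^-$ and $w_j$.
We require $Z_jbz_k\le3cz_l$.
Here $Z_j=1$ if we are in case (a) and $w_j\ge s_j^-$, and $Z_j=Z$ otherwise.
\end{itemize}
By Step 1 and~\eqref{eq:margin}, this system is satisfied in $\FF(Y)$ by $z_k=Y^k$ and $Z=Y$.

Each inequality has the form $\omega z_k\le z_l$, and we draw it as an edge $k\to l$ of weight $\omega$.
Consider a simple directed cycle, possibly a loop.
The product of its weights is $cZ^n$, where $c\in\FF^+$ and $n$ counts the edges involving $Z$.
Multiplying the inequalities along the cycle gives $cY^n\le1$.

We claim that $n\le D/2$ in case (a).
An edge $k\to l$ involving $Z$ comes from a column with $s_j^-<s_j^+<2s_j^-$.
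The largest positive term $\alpha_ia_{ij}$ and the most negative term $\alpha_{i'}a_{i'j}$ are then within a factor $2D$ of $s_j^-$ in absolute value.
So $k$ is the dominant exponent of both $\alpha_i$ and $\alpha_{i'}$, where $i\ne i'$.
At most $D/2$ vertices $k$ have this property, and a simple cycle leaves each vertex at most once.
This proves the claim.

If $n\ge1$, then $c^{-1}\notin I^n$, since otherwise $cy^n>1$ for all large $y\in I$.
Hence $c^{-1}\in J^n$, and the smallest factor $x\in J$ satisfies $cx^n\le1$.
There are finitely many simple cycles, so we can fix $Z\in J$ for which all of them have weight at most $1$.
Now let $z_l$ be the largest weight of a path ending at $l$, where the empty path has weight $1$.
This solves the system in $\FF$.

Let $\sigma$ be the $\FF$-linear map $Y^k\mapsto z_k$.
By the inequalities of the first kind, each listed $p$ satisfies $\sigma(p)/(c_ez_e)\in[\frac12,\frac32]$.
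So $\sigma$ preserves the signs of the $\alpha_i$ and $w_j$, and the parts of $\sum_i\sigma(\alpha_i)a_{ij}$ are $\sigma(s_j^\pm)$.
If $s_j^-\ne0$, the inequality of the second kind gives $Z_j\sigma(s_j^-)\le9\sigma(w_j)$.
Thus $\sigma(s_j^+)\ge(1+Z_j/9)\sigma(s_j^-)$, where $Z_j/9\in J$.
For every $j$ we obtain $\tau\sigma(s_j^+)>\tau\sigma(s_j^-)$, and so $\tau\sigma(\alpha)$ satisfies (ii).
\end{proof}

\subsection{Obstructions to separation}

The next two propositions show that the hypotheses of Theorem~\ref{thm:farkas} are sharp.
We give each example in the smallest relevant dimension; appending zero coordinates does not affect the arguments.

\begin{proposition}\label{prop:obstruction}
Suppose $1\notin I$ and $\HH^+\ne I^n\cup J^n$.
Then $\Od$ and $\Cd$ fail for all $d\ge2n-1$.
\end{proposition}
\begin{proof}
Fix $\gamma\in\HH^+\setminus(I^n\cup J^n)$.
Necessarily $n\ge2$ and $I\ne\emptyset$.
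Fix $\epsilon\in I$ and put $L=\epsilon^{-n-1}$.
Since $I^n$ is downward closed, $\epsilon^n<\gamma$.
Let $\be_1,\dots,\be_n,\bbf_2,\dots,\bbf_n$ be the unit vectors of $\HH^{2n-1}$, and write $\be_{n+1}=\gamma\be_1$.
Let $\bq=\be_1$, and let $T$ consist of the points
\[
\bp_1=\be_1+\be_2\, ,\qquad\bp_i^\pm=L(\be_{i+1}\pm\be_i\mp\bbf_i)\quad(2\le i\le n)\, .
\]
The vectors in each sum have disjoint supports, so these are single points.

We first show that $\bq\notin\conv(T)$.
Suppose that $\bq$ lies in a convex combination with coefficients $\lambda_1$ and $\lambda_i^\pm$.
Put $\lambda_i=L(\lambda_i^++\lambda_i^-)$ for $i\ge2$.
The coordinate $\bbf_i$ gives $\lambda_i^+=\lambda_i^-$.
The coordinates $\be_i$ and the sum of the coefficients then give
\[
\lambda_{i-1}+\tfrac12\lambda_i=\tfrac12\lambda_i\quad(2\le i\le n)\, ,\qquad
\lambda_1+\gamma\lambda_n=1\, ,\qquad
\lambda_1+L^{-1}\sum_{i\ge2}\lambda_i=1\, .
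\]
Hence $\lambda_i\le\lambda_n\le\gamma^{-1}$ for all $i$, and $L^{-1}\sum_{i\ge2}\lambda_i\le n\epsilon\in I$.
Lemma~\ref{lem:I}(ii) now gives $\lambda_1=1$.
It follows that all $\lambda_i$ are non-zero, that $\lambda_{i-1}/\lambda_i\in I$, and that $\gamma\lambda_n\in I$.
The product of these $n$ elements is $\gamma$, contradicting $\gamma\notin I^n$.

Next suppose that $\HS(\phi)$ or $\cHS(\phi)$ contains $\conv(T)$ but not $\bq$.
Let $c$ be the constant term of $\phi$, let $x_i$ be its coefficient at $\be_i$, and put $x_{n+1}=\gamma x_1$.
Let $s^\pm$ be the parts of $\phi(\bq)=c\boxplus x_1$.
Evaluating at $\bq$ and $\bp_1$ gives
\[
s^+\le s^-\le s^-+x_2^-\le s^++x_2^+\, ,
\]
where the first inequality is strict for a closed halfspace and the last is strict for an open one.
In both cases $s^++x_2^+>s^+$.
So $x_2\in\HH^+$, and
\begin{equation}\label{eq:x2}
x_2>\delta(c^++x_1^+)\qquad\text{for all }\delta\in I\, .
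\end{equation}

Assume inductively that $x_i\in\HH^+$ and $x_i\ge\epsilon^{i-1}c^+$, where $2\le i\le n$.
For each $\delta\in I$, the point $L(\be_{i+1}-\delta\be_i)$ lies in $\frac12\bp_i^+\boxplus\frac12\bp_i^-$, and hence in $\cHS(\phi)$.
Therefore $c^++Lx_{i+1}^+\ge L\delta x_i$.
As $c^+/L\le\epsilon x_i$, we get $\epsilon+x_{i+1}^+/x_i\ge\delta$ for all $\delta\in I$.
Since $I$ is closed under sums and has no largest element, $x_{i+1}/x_i\in J$.
In particular $x_{i+1}\ge\epsilon x_i$, and the induction continues.

At the end we find $\gamma x_1=x_{n+1}\in\HH^+$, so $x_2/x_1\in J$ by~\eqref{eq:x2}.
Thus $\gamma=\prod_{i=1}^nx_{i+1}/x_i\in J^n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:idempotent}
Suppose $1\in I$, and $J=\emptyset$ or $J\ne J^2$.
Then $\Od$ fails for all $d\ge2$.
\end{proposition}
\begin{proof}
Here $J=\{x\in\HH^+\mid x>1\}\supseteq J^2$.
Let $T$ consist of $(0,1)$ and $(1,-1)$, together with $(-1,g)$ for some $g\in J\setminus J^2$ if $J\neq\emptyset$.
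A combination containing the origin has coefficients with $\lambda_2=\lambda_3$ and $\lambda_1+g\lambda_3=\lambda_2$, where the terms in $\lambda_3$ are zero if $J=\emptyset$.
All coefficients then vanish, so the origin is not in $\conv(T)$.

Suppose that $\HS(c\boxplus aX_1\boxplus bX_2)$ contains $T$ but not the origin.
Then $c^+=0$, and the first two points give $a>b>0$.
So $a/b\in J$ and the third point is present.
It gives $gb>a$, and hence $g=(a/b)(gb/a)\in J^2$, a contradiction.
\end{proof}

\subsection{Finitely many closed halfspaces}

The following is known for $\SS\rtimes\RR$~\cite{LV} and for $\SS$~\cite[Section 8.2]{MS}.
As in the latter, we lift to a polytope over a field; see also~\cite{JSY,LS} for the images of such polytopes.

\begin{proposition}\label{prop:finite}
For $d\ge2$, property $\Fd$ holds if and only if $I=\emptyset$ or $1\in I$.
\end{proposition}
\begin{proof}
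If $I=\emptyset$, this is the Minkowski--Weyl theorem.
Suppose $1\in I$, so that $\HH=\SS\rtimes G=\FF/U$ with $\FF=\RR[[t^G]]$.
Let $\iota\colon\HH\to\FF$ be the section of $\tau$ with values $0$ and $\pm t^g$.
Let $C=\conv(\bp_1,\dots,\bp_N)$.
Let $B_j\subseteq\FF^d$ be the box obtained by multiplying the coordinates of $\iota(\bp_j)$ by independent factors in $[1,2N]\subseteq U$.
Let $Q$ be the convex hull of these boxes, a polytope over $\FF$.

We claim that $\tau(Q)=C$.
The inclusion $\subseteq$ holds because $\tau^{-1}(C)$ is convex.
Let $\bx\in\bigboxplus_j\lambda_j\bp_j$ with $\sum_j\lambda_j=1$, and put $\ell=\sum_j\iota(\lambda_j)\in[1,N]$.
The set $\ell^{-1}\sum_j\iota(\lambda_j)B_j\subseteq Q$ is a product of intervals.
The $i$th interval is $\ell^{-1}[s^+-2Ns^-,\,2Ns^+-s^-]$, where $s^\pm$ are the parts of $\sum_j\iota(\lambda_jp_{ji})$.
If $\bigboxplus_j\lambda_jp_{ji}$ is a singleton, the whole interval maps to $x_i$.
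Otherwise $s^+,s^-\in[t^g,Nt^g]$ for some $g$ with $|\iota(x_i)|\le t^g$, and the interval contains $\ell^{-1}\iota(x_i)$.
This proves the claim.

The affine functions that are non-negative on $Q$ form a polyhedral cone in $\FF^{d+1}$.
Choose finitely many generators for its intersection with each closed orthant, and let $\Psi$ be the set of all these generators.
For $\psi\in\Psi$, applying $\tau$ to the coefficients gives a polynomial $\tau_*\psi$ with $C\subseteq\cHS(\tau_*\psi)$.

Let $\bq\notin C$, and let $s^\pm(\psi)$ be the parts of the sum $\psi(\iota(\bq))$.
They are linear in $\psi$ on each closed orthant.
Fix $u\in U$ with $u\ge1$.
Multiplying the coordinates of $\iota(\bq)$ by factors in $[u^{-1},u]$ gives a box disjoint from $Q$.
So some $\psi$ is non-negative on $Q$ and negative on this box.
If its constant term is positive, scale the coordinates giving negative terms by $u^{-1}$.
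Otherwise, scale those giving positive terms by $u$.
Either way we obtain $us^+(\psi)<s^-(\psi)$, and by linearity some member of $\Psi$ satisfies the same inequality.
As $\Psi$ is finite and the inequality strengthens as $u$ grows, a single $\psi\in\Psi$ satisfies it for all $u\in U$.
Then $\bq\notin\cHS(\tau_*\psi)$, which proves $\Fd$.

Finally suppose $1\notin I\ne\emptyset$.
Let $C$ be the hull of $(1,-1)$ and $(-1,1)$, with zeros appended.
The coefficients $\frac12,\frac12$ show that $C$ contains all points $(\pm\delta,\pm\delta)$ with $\delta\in I\cup\{0\}$.
If $(x,x)\in C$ with $x\in\HH^+$, the two coefficients must be equal by Lemma~\ref{lem:order}(ii), and so $x\in I$.
Now let $C\subseteq\cHS(\phi)$, where $\phi=c\boxplus aX_1\boxplus bX_2\boxplus\cdots$.
Then $c\in P$ and $c\ge\delta(|a|+|b|)$ for all $\delta\in I$.
As $I$ has no largest element, $c\ge x(|a|+|b|)$ for all sufficiently small $x\in J$, and $(x,x)\in\cHS(\phi)$ for these $x$.
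Any finitely many such halfspaces therefore share a point outside $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:finite} settles $\Fd$, and hence $\Cd$ when $1\in I$.
Points are polytopes over a semistringent hyperfield, so $\Sd$ implies $\Od$ and $\Cd$.
Propositions~\ref{prop:obstruction} and~\ref{prop:idempotent} show that the stated conditions are necessary.
It remains to deduce $\Sd$ from them.

Let $C=\conv(\bp_1,\dots,\bp_r)$ and $C'=\conv(\bq_1,\dots,\bq_s)$ be disjoint.
Apply Theorem~\ref{thm:farkas} with $D=d+1$ to the matrix with columns $(1,\bp_j)$ and $-(1,\bq_k)$.
Suppose $(\lambda,\mu)$ satisfies (i).
The first row gives $\sum_j\lambda_j=\sum_k\mu_k\ne0$, and we scale both sums to $1$.
The other rows say that $\bigboxplus_j\lambda_j\bp_j$ and $\bigboxplus_k\mu_k\bq_k$ meet in every coordinate, contradicting $C\cap C'=\emptyset$.
So (ii) holds, and gives a $\phi$ with all $\bp_j\in\HS(\phi)$ and all $\bq_k\in\HS(-\phi)$.
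Open halfspaces are convex, so $\Sd$ follows.
\end{proof}

\begin{remark}
Properties $(\mathrm O_1)$ and $(\mathrm C_1)$ always hold.
By Theorems~\ref{thm:reduction} and~\ref{thm:transfer}, it suffices to check this over $\FF/U$ with $U$ convex.
There a polytope is an interval $\tau([a,b])$, cut out by the closed halfspaces of $X\boxplus-\tau(a)$ and $\tau(b)\boxplus-X$.
A point $q$ outside it is separated by one of the open halfspaces of $\pm(X\boxplus-q)$.
\end{remark}

\section{Applications and further questions}

We first specialise Theorem~\ref{thm:main} to the hyperfields of~\cite[Theorem 7.1]{MS}.

\begin{corollary}\label{cor:stringent}
Let $\FF$ be an ordered field, $G$ an ordered abelian group and $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item Over $\FF\rtimes G$, each of $\Od$, $\Cd$, $\Sd$ holds if and only if $d=2$ or $G$ has no least positive element.
Property $\Fd$ holds if and only if $G$ is trivial.
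\item Over $\SS\rtimes G$, each of $\Od$, $\Sd$ holds if and only if $G$ is non-trivial and has no least positive element.
Properties $\Cd$ and $\Fd$ always hold.
\end{enumerate}
\end{corollary}
\begin{proof}
In $\FF\rtimes G$, the set $I$ consists of the positive elements with negative exponent, and $J^n=J$.
If $G$ has no least positive element then $I^n=I$ for all $n$, and otherwise $I^2\ne I$.
In $\SS\rtimes G$ we have $1\in I$, and $J$ consists of the positive elements with positive exponent.
\end{proof}

\begin{example}
Over $\RR\rtimes\ZZ$, take $n=2$ and $\gamma=\epsilon=t^{-1}$ in Proposition~\ref{prop:obstruction}.
We obtain
\[
T=\{(1,1,0),\ (t^2,t^3,-t^3),\ (t^2,-t^3,t^3)\}\, ,\qquad\bq=(1,0,0)\, .
\]
The point $\bq$ is outside $\conv(T)$, but no open or closed halfspace separates them.
The reason is that $\bq$ enters the hull over $\RR\rtimes\QQ$, with coefficients $1,t^{-5/2},t^{-5/2}$.
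So genericity cannot simply be deleted from~\cite[Theorem 7.1]{MS}.
\end{example}

\begin{example}\label{ex:threshold}
Let $G$ be a dense subgroup of $\RR$ and let $\theta>0$ be a real number outside $G$.
Let $U\subseteq\RR[[t^G]]$ consist of the series $1+x$ in which all exponents of $x$ are less than $-\theta$.
This is a convex subgroup, and $\HH=\RR[[t^G]]/U$ is not stringent.
The sets $I^n$ and $J^n$ consist of the positive elements with leading exponent below and above $-n\theta$ respectively.
So $\HH^+=I^n\cup J^n$ if and only if $n\theta\notin G$.

For $G=\QQ$ and $\theta=\sqrt2$, separation holds in every dimension.
For $G=\ZZ[1/p]$ and $\theta=1/m$, where $m\ge2$ and the prime $p$ does not divide $m$, it holds exactly when $d\le2m-2$.
Thus separation in any fixed dimension does not imply separation in all dimensions.
\end{example}

\begin{example}
If $\HH$ is finite, then $\overline\HH{}^+$ is a finite ordered group, so $\overline\HH=\SS$.
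The convex sets in $\HH^d$ are therefore the preimages of those in $\SS^d$.
For $d\ge2$, property $\Fd$ holds and $\Od$ fails.
This covers the finite non-quotient hyperfields of~\cite{KKS}.
\end{example}

Theorem~\ref{thm:transfer} is enough for polytopes, but it does not give a field over which all convex sets can be lifted at once.
This suggests the following ordered version of the question discussed in~\cite{Li}.

\begin{question}
Is every semistringent hyperfield isomorphic to a quotient of an ordered field?
\end{question}

\end{document}
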